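\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the universal bound for hyperbolic Dehn surgery}
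\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hodgson and Kerckhoff that Dehn filling
a one-cusped hyperbolic $3$-manifold along a curve of normalized length at least
$7.515$ produces a hyperbolic manifold. No geometrization theorem is used, and
the necessary rigidity theory of cone-manifolds is proved from scratch. The main
point is that the trace and skew part of a harmonic infinitesimal deformation
form an eigenvector of the Hodge--Dirac operator with non-real eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a complete, orientable hyperbolic $3$-manifold of finite volume with
one cusp, and let $T$ be a horospherical cross-section of the cusp. Each
essential simple closed curve $\gamma$ on $T$ determines a closed manifold
$X(\gamma)$, the Dehn filling in which $\gamma$ bounds a disk. Thurston
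\cite{Th} showed that $X(\gamma)$ is hyperbolic with finitely many exceptions,
but his argument does not say how many. Hodgson and Kerckhoff \cite{HK2} found a
criterion that is independent of $X$. It involves the \emph{normalized length}
\[
\hat L=\frac{\text{Euclidean geodesic length of $\gamma$ on $T$}}{\sqrt{\area(T)}},
\]
and says that $X(\gamma)$ is hyperbolic once $\hat L\ge7.515$. The purpose of
this paper is to give a short proof of their theorem, with the same constant.

Two proofs have been available. The original one deforms the complete structure
through cone-manifolds. It rests on the Hodge theory for singular metrics
developed in \cite{HK1}, and its analysis of geometric limits calls on
Thurston's hyperbolization of Haken manifolds and on Mostow rigidity. A later
version \cite{HK3} replaces the singular Hodge theory by a boundary value
problem and obtains the constant $7.5832$. The second proof combines the
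$2\pi$-theorem of Gromov and Thurston \cite{BH}, or the $6$-theorem of Agol and
Lackenby \cite{Ag1,La}, with Perelman's geometrization theorem \cite{Pe}. That
route gives sharper bounds \cite{LM}, but it leaves the construction of the
hyperbolic metric to the Ricci flow with surgery. There are also perturbative
constructions of hyperbolic fillings \cite{Ba,HJ}, which do not give explicit
constants.

Here is an outline of our argument. Like Hodgson and Kerckhoff, we increase the
cone angle $\alpha$ along the core of $X(\gamma)$ from $0$ to $2\pi$, while
keeping track of the length $\ell$ of the core and the radius $R$ of the largest
embedded tube around it. The simplifications are in the two hard steps.

The first step is to represent an infinitesimal deformation by a closed
$1$-form $\omega$ which, viewed as a complex $3\times3$ matrix, is symmetric and
traceless. In \cite{HK1} one solves an equation for a real vector field and
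builds $\omega$ from its first two derivatives, which must then be controlled
near the singular locus. We take instead the orthogonal projection of the whole
complex form. Square integrability of the correction is then automatic, and
only symmetry and tracelessness are in doubt. The skew part $a$ and the trace $f$ turn out to
satisfy a system of their own,
\[
\curl a-\nabla f=2ia,\qquad \dv a=2if .
\]
The operator on the left is formally self-adjoint and $2i$ is not real, so $a$
and $f$ vanish unless the singular locus contributes a boundary term. The
eigenvalues of two $2\times2$ matrices show that it does not when
$\alpha\le2\pi$. Local rigidity and the estimate for $d\ell/d\alpha$ follow at
once.

The second step is to exclude degeneration away from the core. We use the same
form $\omega$ to bound the rate at which a short geodesic can shrink. The
injectivity radius therefore stays bounded below, and the ordinary
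Cheeger--Gromov theorem applies. No limits with new cusps have to be considered,
and this is why we need neither Haken hyperbolization nor Mostow rigidity.

A packing argument relates $R$ to $\alpha\ell$, and the resulting differential
inequality can be integrated in closed form. The outcome is the following.

\begin{theorem}\label{thm:cone}
If $\hat L\ge7.515$, then for every $\alpha\in(0,2\pi]$ the manifold $X(\gamma)$
has a hyperbolic cone structure with angle $\alpha$ along the core of the
filling, for which $R>0.53$ and $\alpha\ell<1.02$.
\end{theorem}

A cone structure with angle $2\pi$ is smooth, so this contains the main theorem
of \cite{HK2}, and with it the universal bound.

\begin{theorem}[Hodgson--Kerckhoff]\label{thm:main}
Let $X$ be a complete, orientable, finite volume hyperbolic $3$-manifold with
one cusp, and let $\gamma$ be a simple closed curve on a horospherical
cross-section of the cusp, of normalized length at least $7.515$. Then
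$X(\gamma)$ is hyperbolic.
\end{theorem}

\begin{corollary}\label{cor:sixty}
At most $60$ Dehn fillings of $X$ are not hyperbolic.
\end{corollary}

Much of the framework is due to Hodgson and Kerckhoff: the overall strategy,
the standard forms, the inequality in Proposition \ref{prop:hodge}, the
resulting bounds on $d\ell/d\alpha$, and the packing estimate. We prove all of
these here and quote no result of \cite{HK1,HK2,HK3}. Other approaches to local
rigidity are given by Mazzeo--Montcouquiol \cite{MM} and Weiss \cite{We}, and
the exponents in Lemma \ref{lem:vanish} appear in \cite{We} as part of a study
of the vector field equation. The idea of controlling short geodesics by the
$L^2$ norm of $\omega$ is due to Bromberg \cite{Br}; see also \cite{BB}. The
new ingredient is the use of the first order system for $(a,f)$ in place of the
analysis in \cite{HK1}. We do not treat the extensions in \cite{HK2} to several
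cusps or to volume estimates.

The results we do quote are classical, and are stated where they are used. They
are Thurston's qualitative Dehn surgery theorem, his lower bound on the
dimension of a representation variety, the holonomy principle, the Schl\"afli
formula, the Margulis lemma, Cheeger--Gromov compactness, and Thue's theorem on
circle packings.

\medskip

Section \ref{harm} constructs the form $\omega$ and estimates the change in
$\ell$. Section \ref{limits} deals with short geodesics and limits, and Section
\ref{pack} contains the packing argument. These are combined in Section
\ref{radius} to prove the results above.

\section{Harmonic forms and the change in core length}\label{harm}

In this section we show that a cone angle of at most $2\pi$ can always be
varied, and we estimate the effect on the length of the core.

Given a lattice $\Lambda=\Z(\alpha,0)+\Z(\tau,\ell)$ with $\alpha,\ell>0$, give
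$(0,\infty)\times\R^2/\Lambda$ the hyperbolic metric
\[
dr^2+s^2\,d\theta^2+c^2\,d\zeta^2,\qquad s=\sinh r,\quad c=\cosh r .
\]
We write $U_r$ for the open tube $(0,r)\times\R^2/\Lambda$ and $T_r$ for the
torus at radius $r$, which has area $\alpha\ell sc$.

\begin{definition}
A \emph{cone structure} is a hyperbolic metric on the smooth manifold $X$ for
which a neighborhood of the end is isometric to some $U_r$, with $\gamma$
corresponding to $(\alpha,0)$. Its metric completion is $X(\gamma)$, obtained by
adding a circle $\Sigma$ of length $\ell$ with cone angle $\alpha$. The
\emph{tube radius} $R$ is the largest $r$ for which the isometry extends to an
embedding of $U_r$.
\end{definition}

Fix a cone structure. The bundle of local Killing fields is identified with
$E=TX\otimes\C$ by $v\mapsto v+\frac i2\curl v$, and its flat connection is
$du(Y)=\nabla_Yu-iY\times u$. The complex bilinear dot product on $E$ is
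parallel. Norms, and the formal adjoint $\delta$ of $d$, refer to the Hermitian
product $u\cdot\bar u$. If $\rho$ is the holonomy representation, then
$H^1(X;E)=H^1(\pi_1X;\mathrm{Ad}\,\rho)$.

In an oriented orthonormal frame an $E$-valued $1$-form is a matrix
$\omega_{jk}=\omega(e_j)\cdot e_k$. Summing over repeated indices, we denote its
trace and skew part by
\[
f=\omega_{jj},\qquad a_l=\epsilon_{ljk}\,\omega_{jk}.
\]
Then $(du)_{jk}=\nabla_ju_k+i\epsilon_{jkl}u_l$, from which
\begin{align}
d\omega=0\quad&\Longleftrightarrow\quad
 \epsilon_{lmj}\nabla_m\omega_{jk}=i(f\delta_{lk}-\omega_{kl}),\label{closed}\\
\delta\omega=0\quad&\Longleftrightarrow\quad
 \nabla_j\omega_{jk}=-ia_k .\label{coclosed}
\end{align}
A closed form with $a=0$ and $f=0$ will be called a \emph{Hodge form}.

\begin{lemma}\label{lem:dirac}
Hodge forms are co-closed. Conversely, if $\omega$ is closed and co-closed, then
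\begin{equation}\label{dirac}
\curl a-\nabla f=2ia,\qquad \dv a=2if .
\end{equation}
\end{lemma}

\begin{proof}
The trace of \eqref{closed} is $\dv a=2if$. Contracting \eqref{closed} with
$\epsilon_{nlk}$ gives $\nabla_k\omega_{nk}-\nabla_nf=ia_n$. Since
$\omega_{nk}=\omega_{kn}+\epsilon_{nkl}a_l$, this reads
\[
\nabla_k\omega_{kn}+(\curl a)_n-\nabla_nf=ia_n .
\]
Both statements follow on comparing with \eqref{coclosed}.
\end{proof}

In the tube we use the frame $e_1,e_2,e_3$ of unit vectors in the
$r,\theta,\zeta$ directions, with coordinates chosen so that it is positively
oriented. The only non-zero covariant derivatives are
\begin{equation}\label{conn}
\nabla_2e_1=\tfrac cs\,e_2,\quad \nabla_2e_2=-\tfrac cs\,e_1,\quad
\nabla_3e_1=\tfrac sc\,e_3,\quad \nabla_3e_3=-\tfrac sc\,e_1 .
\end{equation}
The next lemma is the only place where the bound on the cone angle enters.

\begin{lemma}\label{lem:vanish}
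If $\alpha\le2\pi$, every smooth, square integrable solution $(a,f)$ of
\eqref{dirac} on $X$ is zero.
\end{lemma}

\begin{proof}
Consider the real vector field $J=\frac1{2i}\,a\times\bar a+\Im(\bar fa)$. By
\eqref{dirac},
\begin{equation}\label{divJ}
\dv J=\Im\big(\bar a\cdot\curl a+a\cdot\nabla\bar f+\bar f\dv a\big)
     =2\big(|a|^2+|f|^2\big).
\end{equation}
Its flux $\int_{T_r}J_1$ therefore equals $-2\int_{X-U_r}(|a|^2+|f|^2)$, and it
is enough to show that this flux is non-negative for every $r<R$.

In the tube, with a prime denoting $\partial_r$, the system is
\begin{align*}
(sc)^{-1}(sc\,a_1)'+s^{-1}\partial_\theta a_2+c^{-1}\partial_\zeta a_3&=2if,\\
s^{-1}(sa_2)'-s^{-1}\partial_\theta a_1-c^{-1}\partial_\zeta f&=2ia_3,\\
-c^{-1}(ca_3)'-s^{-1}\partial_\theta f+c^{-1}\partial_\zeta a_1&=2ia_2,\\
-f'+s^{-1}\partial_\theta a_3-c^{-1}\partial_\zeta a_2&=2ia_1 .
\end{align*}
Expand $(a_1,a_2,a_3,f)$ in a Fourier series on $\R^2/\Lambda$. Each term
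$\psi(r)e^{i(k\theta+m\zeta)}$ is a square integrable solution in the tube, and
by Parseval's identity the flux is the sum of the fluxes of the terms. For one
term the system is $r\psi'=A(r)\psi$, where $A$ is analytic at $0$ and
\[
A(0)=\begin{pmatrix}-1&-ik\\ ik&-1\end{pmatrix}\oplus
     \begin{pmatrix}0&-ik\\ ik&0\end{pmatrix}.
\]
The eigenvalues are $-1\pm k$ and $\pm k$. Since $k\in\frac{2\pi}\alpha\Z$,
either $k=0$ or $|k|\ge1$. So no eigenvalue lies in $(-1,0)$.

By the theory of regular singular points \cite[Chapter 4]{CL}, a non-zero
solution is asymptotic to $r^\nu(\log r)^n$ times a non-zero vector, where $\nu$
is an eigenvalue of $A(0)$. As $\int_0|\psi|^2r\,dr$ is finite, $\nu>-1$, and
hence $\nu\ge0$. The flux of our term is $O(r|\psi|^2)$, so it tends to $0$ with
$r$. By \eqref{divJ} it is non-decreasing in $r$. It is therefore non-negative.
\end{proof}

Next we describe deformations of the tube. The Killing fields $\partial_\zeta$
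and $\partial_\theta$ correspond to the parallel sections $K$ and $iK$, where
$K=c\,e_3-is\,e_2$. If $\omega$ is closed, then $K\cdot\omega$ is a closed
scalar $1$-form on the tube. It is cohomologous to
\[
\lambda\,d\zeta+i\mu\,d\theta
\]
for unique $\lambda,\mu\in\C$, which we call the \emph{parameters} of $\omega$.
When $[\omega]$ is tangent to a path of representations, the period of
$K\cdot\omega$ over a peripheral curve is the derivative of its complex length.
The generators of $\Lambda$ have complex lengths $i\alpha$ and $\ell+i\tau$. So
for a family of cone structures parametrized by the angle,
\begin{equation}\label{params}
\mu=\frac1\alpha,\qquad \Re\lambda=\frac1\ell\frac{d\ell}{d\alpha}.
\end{equation}

The \emph{standard form} with parameters $\lambda,\mu$ is
\begin{equation}\label{standard}
\omega_0=\begin{pmatrix}-p-q&0&0\\0&p&-iw\\0&-iw&q\end{pmatrix},\qquad
\begin{aligned}
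2p&=\mu-\lambda-\mu/s^2,\\
2q&=\lambda-\mu+\lambda/c^2,\\
2w&=\lambda s/c-\mu c/s .
\end{aligned}
\end{equation}
By \eqref{conn}, equation \eqref{closed} for a matrix of this shape amounts to
\begin{gather*}
(cw)'=-cp,\qquad (sw)'=sq,\qquad w=sc(p+q),\\
(sp)'+c(p+q)=-sw,\qquad (cq)'+s(p+q)=cw,
\end{gather*}
and these hold by substitution. So $\omega_0$ is a Hodge form. Also
$cq-sw=\lambda/c$ and $cw+sp=-\mu/s$, which says that
$K\cdot\omega_0=\lambda\,d\zeta+i\mu\,d\theta$.

\begin{lemma}\label{lem:average}
A closed form $\omega$ on a tube can be written as $\omega_0+du$, where
$\omega_0$ is the standard form with the same parameters. If $\omega$ is
symmetric, the entries $(du)_{jk}$ with $j,k\in\{2,3\}$ have mean zero on every
torus $T_r$.
\end{lemma}

\begin{proof}
On the tube $E$ is the sum of $\C K$ and two flat line bundles orthogonal to
$K$. These have non-trivial holonomy because $\ell>0$, and a non-trivial flat
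line bundle on a torus has no cohomology. So the class of $\omega$ is determined
by that of $K\cdot\omega$, which proves the first statement.

Averaging over the translations of $\R^2/\Lambda$ commutes with $d$ and
preserves symmetry. We may therefore assume that the components of $u$ depend
only on $r$. Then
\[
(du)_{22}=\tfrac cs\,u_1,\qquad (du)_{33}=\tfrac sc\,u_1,\qquad
(du)_{23}=iu_1=-(du)_{32},
\]
and symmetry forces $u_1=0$.
\end{proof}

We also need an integration by parts formula. For closed forms $\omega,\phi$ put
\[
W_l=\frac1{2i}\,\epsilon_{ljk}\,\omega_{jm}\bar\phi_{km},\qquad
Q(\omega,\phi)=\omega_{jk}\bar\phi_{kj}-\tr\omega\,\tr\bar\phi,\qquad
b_r(\omega,\phi)=\int_{T_r}W_1 .
\]
Applying \eqref{closed} to both factors gives $\dv W=-Q(\omega,\phi)$. Hence
\begin{equation}\label{stokes}
\int_{X-U_r}Q(\omega,\phi)=b_r(\omega,\phi).
\end{equation}
The form $b_r$ is Hermitian, and $Q(\omega,\omega)=|\omega|^2$ for a Hodge form.
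For the standard form we have $W_1=\Re\big((p-q)\bar w\big)$ and
$2(p-q)=\mu(3-\coth^2r)-\lambda(3-\tanh^2r)$. Thus
\begin{equation}\label{bstandard}
b_r(\omega_0,\omega_0)=\frac{\alpha\ell}4\,s^2(3-\tanh^2r)\,
\Re\Big[\big(\lambda-\kappa(r)\mu\big)\big(\bar\mu\coth^2r-\bar\lambda\big)\Big],
\end{equation}
where
\[
\kappa(r)=\frac{3-\coth^2r}{3-\tanh^2r}<1 .
\]

\begin{proposition}\label{prop:hodge}
Suppose $\alpha\le2\pi$ and $r<R$. Every class in $H^1(X;E)$ contains a Hodge
form $\omega$ with
\[
\|\omega\|^2_{X-U_r}\le b_r(\omega_0,\omega_0),
\]
where $\omega_0$ is the standard form with the parameters of the class.
\end{proposition}

\begin{proof}
For a compactly supported section $u$,
\[
|du|^2=|\nabla u|^2+2|u|^2+2\Im(\bar u\cdot\curl u),
\]
and the last term is the divergence of $-i\,u\times\bar u$. So
$\|du\|^2=\|\nabla u\|^2+2\|u\|^2$. Let $\mathcal H$ be the completion of the
compactly supported sections in this norm.

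By Lemma \ref{lem:average} the class contains a form $\hat\omega$ equal to
$\omega_0$ on a tube slightly larger than $U_r$. By Lemma \ref{lem:dirac},
$\delta\hat\omega$ has compact support. The Riesz representation theorem gives
$u\in\mathcal H$ with $\delta du=-\delta\hat\omega$, and $u$ is smooth by
elliptic regularity. The form $\omega=\hat\omega+du$ is closed and co-closed. On
$U_r$ its trace and skew part are those of $du$, so they are square integrable.
By Lemmas \ref{lem:dirac} and \ref{lem:vanish}, $\omega$ is a Hodge form. So is
$du=\omega-\omega_0$ on $U_r$.

The integral $\int_XQ(du,du)$ vanishes for compactly supported sections, since
the integrand is a divergence. By continuity it vanishes on $\mathcal H$. With
\eqref{stokes} this gives
\[
b_r(du,du)=-\int_{U_r}Q(du,du)=-\|du\|^2_{U_r}\le0 .
\]
The cross term $b_r(du,\omega_0)$ involves only the entries $(du)_{jk}$ with
$j,k\in\{2,3\}$, with coefficients that are constant on $T_r$. It vanishes by
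Lemma \ref{lem:average}. Therefore
\[
\|\omega\|^2_{X-U_r}=b_r(\omega,\omega)=b_r(\omega_0,\omega_0)+b_r(du,du)
\le b_r(\omega_0,\omega_0).\qedhere
\]
\end{proof}

We can now prove the main result of this section. In a \emph{smooth family} of
cone structures the lattice varies smoothly, as does the metric on compact sets.
Our families are always parametrized by the cone angle.

\begin{theorem}\label{thm:local}
Let $g$ be a cone structure with $\alpha\le2\pi$, and let $r<R$.
\begin{itemize}
\item[(a)] The structure $g$ belongs to a smooth family, defined for all angles
near $\alpha$, whose members have tube radius greater than $r$.
\item[(b)] For any smooth family through $g$ we have, at $g$,
\begin{equation}\label{key}
\kappa(r)\le\frac\alpha\ell\frac{d\ell}{d\alpha}\le\coth^2r .
\end{equation}
The tangent to the family is represented by a Hodge form $\omega$ with
$\|\omega\|^2_{X-U_r}\le C_0\,\ell/\alpha$, where $C_0$ depends only on $r$.
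\end{itemize}
\end{theorem}

\begin{proof}
For (b), put $\mu=1/\alpha$ and $\nu=\alpha\lambda$ in \eqref{bstandard}. The
real part there becomes
\[
\alpha^{-2}\Big[\big(\Re\nu-\kappa(r)\big)\big(\coth^2r-\Re\nu\big)-(\Im\nu)^2\Big].
\]
This is non-negative by Proposition \ref{prop:hodge}, which with \eqref{params}
gives \eqref{key}. It is also at most $(\coth^2r-\kappa(r))^2/(4\alpha^2)$,
which gives the bound on the norm.

For (a), note that \eqref{bstandard} is non-positive when $\mu=0$, so a class
with $\mu=0$ is trivial. Thus $\mu$ is injective on $H^1(X;E)$, and the space
$Z^1$ of group cocycles has complex dimension at most $3+1=4$.

Lift the holonomy $\rho$ to $SL_2(\C)$, as we may since $X$ is parallelizable.
We check, as in \cite{HK1}, that $\rho$ is irreducible. If it fixed a point at
infinity, the unit vector field pointing away from that point would descend to
$X$. This field has divergence $2$, so we would have
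$2\vol(X-U_t)\le\area(T_t)$ for all small $t$, which is absurd.

Thurston's dimension bound \cite[Theorem 5.6]{Th}, \cite[Proposition 3.2.1]{CS}
states that if $\rho$ is irreducible and the peripheral subgroup does not map
into $\{\pm I\}$, then each component of $\mathrm{Hom}(\pi_1X,SL_2(\C))$ through
$\rho$ has dimension at least $1$ modulo conjugation, hence at least $4$. The
Zariski tangent space is contained in $Z^1$. So the variety is smooth at $\rho$
with tangent space $Z^1$, and the complex length of $\gamma$ has non-zero
differential there. It follows that there is a smooth path $\rho_t$, with
$\rho_\alpha=\rho$, along which $\gamma$ has complex length $it$.

The holonomy principle \cite[\S I.1.7]{CEG} says that on a compact submanifold
of $X$ the $\rho_t$, for $t$ near $\alpha$, are the holonomies of a smooth
family of hyperbolic metrics through $g$. Fix $r<r'<R$ and apply this to a
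neighborhood of $X-U_{r'}$. The axis of the peripheral holonomy moves smoothly,
so the points at distance $r'$ from the new axis form an embedded torus close to
$T_{r'}$. Cut along this torus and attach the tube $U_{r'}$ with the new
lattice.
\end{proof}

\section{Limits of cone structures}\label{limits}

We now show that cone structures cannot degenerate as long as the tube around
$\Sigma$ does not. Throughout this section $\mathcal K$ is a compact set of
lattices with $\alpha\le2\pi$, and all cone structures have $R>1/2$ and lattice
in $\mathcal K$. We write $N=X-U_{1/4}$.

In order to use the standard theorems about complete manifolds, we change the
metric near $\Sigma$. (This device is well known; see \cite{Ko,Ag2,HK2}.) Fix a
smooth function $\xi$ on $\R$ with $0\le\xi'\le1$, which is constant for
$r\le1/10$ and equals $r$ for $r\ge1/5$. Define $F$ and $G$ by $F'/F=\coth\xi$
and $G'/G=\tanh\xi$, with $F=\sinh r$ and $G=\cosh r$ for $r\ge1/5$. Given a
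cone structure $g$, replace $U_{1/4}$ by $(-\infty,1/4)\times\R^2/\Lambda$ with
the metric
\[
dr^2+F^2\,d\theta^2+G^2\,d\zeta^2 .
\]
We obtain a complete metric $\hat g$ on $X$ of finite volume. Its curvature
operator on the new end has eigenvalues $-F''/F$, $-G''/G$ and $-F'G'/FG=-1$,
where
\[
1\le F''/F\le\coth^2\xi,\qquad \tanh^2\xi\le G''/G\le1 .
\]
So the curvature is pinched between universal negative constants, and its
derivatives have universal bounds. Since $F',G'>0$, the function $r$ has no
local maximum along a geodesic in the end. In particular the end contains no
closed geodesic.

By the Margulis lemma \cite[\S\S8--10]{BGS}, for $\eps$ below a universal
constant, each bounded component of the thin part $\{\inj<\eps\}$ of $\hat g$ is
the quotient of a neighborhood of a geodesic in the universal cover by an
infinite cyclic group of translations along it. Fix such an $\eps$, depending on
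$\mathcal K$, so small that $\inj>\eps$ on $T_{1/4}$. Then each thin component
lies in $N$ or in the end, and every closed geodesic of length less than $\eps$
lies in $N$. Put
\[
\iota(g)=\min\big\{\eps/2,\ \min\nolimits_N\inj_{\hat g}\big\}.
\]
If $\iota<\eps/2$, then $2\iota$ is the length of the shortest closed geodesic.

\begin{lemma}\label{lem:short}
There is a constant $C$, depending only on $\mathcal K$, such that
$e^{C\alpha}\iota$ is non-decreasing along any smooth family.
\end{lemma}

\begin{proof}
Let $\sigma$ be a primitive closed geodesic of length $\ell_\sigma<\eps$. Let
$d$ be its distance from the complement of the thin part, and $V$ its open
$d$-neighborhood. By the Margulis lemma $V$ is an embedded tube, and it lies in
the hyperbolic region $N$. The function $\inj$ is $1$-Lipschitz, so $d>\eps/2$.
Take a point at distance $d$ from $\sigma$ where $\inj=\eps$, and move a
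distance $\eps/4$ towards $\sigma$. The ball of radius $\eps/4$ about the
resulting point is embedded and contained in $V$. So $\vol(V)\ge v_0$, where
$v_0>0$ depends only on $\eps$.

Let $\omega$ be the Hodge form given by Theorem \ref{thm:local}(b) with $r=1/4$.
Regard $V-\sigma$ as a tube with cone angle $2\pi$, and consider the parameters
of $\omega$ in \emph{this} tube. Since $\omega$ is smooth across $\sigma$ we
have $\mu=0$, and then $\Re\lambda=d\log\ell_\sigma/d\alpha$. By Lemma
\ref{lem:average} and \eqref{standard}, the mean of $\omega_{22}$ over $V$ is
$-\lambda/2$. The Cauchy--Schwarz inequality gives
\[
|\lambda|^2v_0\le4\|\omega\|^2_V\le4C_0\,\ell/\alpha .
\]
Hence $|d\log\ell_\sigma/d\alpha|\le C$, with $C$ depending only on
$\mathcal K$.

The function $\iota$ is continuous along the family. Where it is less than
$\eps/2$, it is locally the minimum of finitely many of the smooth functions
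$\ell_\sigma/2$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $g_n$ be cone structures with tube radii at least $R_1>1/2$, with volumes
bounded above, and with $\iota(g_n)$ bounded away from zero. Then there is a
cone structure $g$ with tube radius at least $R_1$ such that, along a
subsequence, the values of $\alpha$, $\ell$, $\vol$ and $\iota$ for $g_n$
converge to those for $g$.
\end{lemma}

\begin{proof}
We may assume that the lattices converge. The bounds on $\iota$ and on the
volume limit the number of disjoint balls of a small fixed radius centered in
$N_n$, so the $N_n$ have bounded diameter. The Cheeger--Gromov theorem
\cite[Theorem 2.3]{Ha} states that complete pointed manifolds, with uniform
bounds on the curvature and each of its derivatives and a lower bound on the
injectivity radius at the basepoint, have a smoothly convergent subsequence.
Apply it to $(X,\hat g_n)$ with basepoints on $T_{1/4}$.

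The regions $\{r<R_1\}$ converge to an embedded copy of the same model with the
limiting lattice. The complement of $\{r<1/4\}$ in the limit is the limit of the
$N_n$. It is compact and hyperbolic, and for large $n$ it is diffeomorphic to
$N_n$ by a map that respects the curve $(\alpha,0)$. Replacing the end by
$U_{1/4}$ therefore gives a cone structure $g$ on $X$. The four quantities
converge because the metrics converge smoothly.
\end{proof}

\section{Packing the boundary of the maximal tube}\label{pack}

The estimate \eqref{key} depends on the tube radius, so we need to relate $R$ to
$\alpha$ and $\ell$. The following inequality and the idea of its proof come
from \cite[\S4]{HK2}. We compare distances between points directly, where the
original argument projects balls in a branched cover.

\begin{proposition}\label{prop:pack}
Every cone structure satisfies
\[
\alpha\ell\ge c_0\,\frac{\tanh R}{\cosh2R},\qquad
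c_0=2\sqrt6\,\log2=3.39571\ldots
\]
\end{proposition}

\begin{proof}
A geodesic in $X$ with both ends on $\Sigma$ must leave $U_R$, because $r$ has
no local maximum along geodesics in the tube. So it has length at least $2R$. In
particular, radial geodesics extend to length $2R$, and they define a local
isometry $U_{2R}\to X$. This extends continuously to a map from $U_{2R}\cup
T_{2R}$ to $X(\gamma)$.

Since $R$ is maximal, two distinct points of $T_R$ have the same image. Their
normals have opposite images, since $U_R$ is embedded. So the radial geodesics
through both points return to $\Sigma$ at $r=2R$. Let $\mathcal P\subset\R^2$ be
the preimage of these two points of $\R^2/\Lambda$. It has $2/(\alpha\ell)$
points per unit area.

Let $(\theta,\zeta)$ be the difference of two distinct points of $\mathcal P$,
and suppose first that $|\theta|<\pi$. The corresponding points at radius $2R$
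in the universal cover of the model tube lie in a convex wedge of $\HH^3$. They
are joined by a geodesic whose interior lies in $0<r<2R$, and whose length $d$
is given by
\[
\cosh d=\cosh^22R\,\cosh\zeta-\sinh^22R\,\cos\theta .
\]
The image of this geodesic has both ends on $\Sigma$, so $d\ge2R$. Equivalently,
\[
\cosh^22R\,\sinh^2(\zeta/2)+\sinh^22R\,\sin^2(\theta/2)\ge\sinh^2R .
\]
Setting $A=\sinh R/\cosh2R$ and $B=1/(2\cosh R)$, we obtain
\begin{equation}\label{sep}
\frac{\sinh^2(\zeta/2)}{A^2}+\frac{(\theta/2)^2}{B^2}\ge1 .
\end{equation}
This also holds when $|\theta|\ge\pi$, since $B\le1/2$.

Now $A=\sinh R/(1+2\sinh^2R)\le1/\sqrt8=\sinh(\frac12\log2)$. Put
$S=1/(\sqrt2\log2)$. For $0\le t\le\frac12\log2$ we have $St\ge\sinh t$ by
convexity, and for larger $t$ we have $St\ge A$. So \eqref{sep} implies
\[
\Big(\frac{S\zeta}{2A}\Big)^2+\Big(\frac{\theta}{2B}\Big)^2\ge1 .
\]
After rescaling the axes, then, $\mathcal P$ has mutual distances at least $1$
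and density $8AB/(S\alpha\ell)$. By Thue's theorem \cite{FT}, such a set has
density at most $2/\sqrt3$. Hence $\alpha\ell\ge4\sqrt3\,AB/S$, which is the
stated bound.
\end{proof}

\section{Keeping the tube radius large}\label{radius}

It remains to combine Theorem \ref{thm:local} with the packing estimate. The
convenient variable is $\sech2R$, in terms of which Proposition \ref{prop:pack}
reads
\[
\alpha\ell\ge h(\sech2R),\qquad h(x)=c_0\,x\sqrt{\frac{1-x}{1+x}} .
\]
We also introduce $P(x)=(1+x)e^x/x$. The two functions have logarithmic
derivatives
\begin{equation}\label{logder}
\frac{h'}h=\frac{1-x-x^2}{x(1-x^2)},\qquad \frac{P'}P=-(1-x)\,\frac{h'}h .
\end{equation}
So $h$ is increasing on $(0,x_1]$, where $x_1=(\sqrt5-1)/2$, and
$h(x_1)=1.0196\ldots$. Define $R_1=0.5306\ldots$ by $\sech2R_1=x_1$.

For a cone structure with $\alpha\ell\le h(x_1)$, define $x\in(0,x_1]$ and
$\Phi$ by
\[
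h(x)=\alpha\ell,\qquad \Phi=\alpha^2P(x).
\]
Since $h$ is increasing on $(0,x_1]$, the packing estimate shows that
\begin{equation}\label{Rx}
R\ge R_1\quad\Longrightarrow\quad\sech2R\le x .
\end{equation}

\begin{lemma}\label{lem:mono}
Along a smooth family with $\alpha\le2\pi$, $R\ge R_1$ and $\alpha\ell<h(x_1)$,
the quantities $\alpha\ell$, $\Phi$ and $-\vol$ are non-decreasing.
\end{lemma}

\begin{proof}
Use the lower bound in \eqref{key} with $r=1/2$, where $\kappa(1/2)=-0.60\ldots$,
and the upper bound with $r\to R$. Together with \eqref{Rx}, these give
\[
0<\frac{d\log(\alpha\ell)}{d\log\alpha}\le1+\coth^2R=\frac2{1-\sech2R}
\le\frac2{1-x}.
\]
By \eqref{logder} it follows that
\[
\frac{d\log\Phi}{d\log\alpha}=2-(1-x)\frac{d\log(\alpha\ell)}{d\log\alpha}\ge0 .
\]
Finally, the Schl\"afli formula \cite[Theorem 3.20]{CHK} states that
$d\vol/d\alpha=-\ell/2$.
\end{proof}

The initial condition is supplied by Thurston's Dehn surgery theorem
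(\cite[\S5.8]{Th}; see also \cite[\S4]{NZ} and \cite[Appendix B]{BP}), in the
following form. For all sufficiently small $\alpha>0$ there is a cone structure
with angle $\alpha$. As $\alpha\to0$ these converge on compact sets to the
complete structure, with $R\to\infty$. The ratio $(\ell+i\tau)/(i\alpha)$ of the
peripheral complex lengths tends to the modulus of the cusp, whose imaginary
part has absolute value $1/\hat L^2$. Thus $\alpha/\ell\to\hat L^2$. It follows
that $x\to0$ and $\alpha\ell/x\to c_0$, so
\begin{equation}\label{initial}
\Phi\to c_0\hat L^2\qquad\text{as }\alpha\to0 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:cone} and \ref{thm:main}]
We have $P(x_1)<4.8572$, so for $\hat L\ge7.515$,
\begin{equation}\label{numbers}
c_0\hat L^2>191.77>191.76>4\pi^2P(x_1).
\end{equation}
Fix a target angle $\beta\in(0,2\pi]$. By \eqref{initial} there is a cone
structure $g_0$, with angle $\alpha_0<\beta$ and core length $\ell_0$, for which
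$R>R_1$, $\alpha_0\ell_0<h(x_1)$ and $\Phi>4\pi^2P(x_1)$. Let $\mathcal K$ be
the compact set of lattices with
\[
\alpha_0\le\alpha\le2\pi,\qquad \alpha_0\ell_0\le\alpha\ell\le h(x_1),
\]
and let $\iota$ and $C$ be as in Section \ref{limits}. Call a cone structure
\emph{admissible} if its lattice is in $\mathcal K$, its tube radius is at least
$R_1$, and each of
\begin{equation}\label{four}
\alpha\ell,\qquad \Phi,\qquad -\vol,\qquad e^{C\alpha}\iota
\end{equation}
is at least as large as it is for $g_0$. In particular $g_0$ is admissible.

An admissible structure has $P(x)=\Phi/\alpha^2>P(x_1)$, so $x\neq x_1$. By
\eqref{Rx} it therefore satisfies the strict inequalities
\begin{equation}\label{strict}
\alpha\ell<h(x_1),\qquad R>R_1 .
\end{equation}

By Lemma \ref{lem:compact}, the angles in $[\alpha_0,\beta]$ of admissible
structures form a closed set. Take an admissible structure $g$ whose angle is
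the largest element of this set, and suppose this angle is less than $\beta$. By
Theorem \ref{thm:local}(a), $g$ lies in a smooth family along which
\eqref{strict} continues to hold. Increase the angle slightly. By Lemma
\ref{lem:mono} the first three quantities in \eqref{four} do not decrease, so
the lattice stays in $\mathcal K$. By Lemma \ref{lem:short} the fourth does not
decrease either. The new structure is admissible, a contradiction.

So there is an admissible structure with angle $\beta$, and \eqref{strict} gives
the bounds in Theorem \ref{thm:cone}. For $\beta=2\pi$ its completion is a
smooth hyperbolic metric on $X(\gamma)$, which proves Theorem \ref{thm:main}.
\end{proof}

\begin{remark*}
The hypothesis on $\gamma$ was used only in \eqref{numbers}. So the proof
applies whenever
\[
\hat L^2>\frac{4\pi^2P(x_1)}{c_0}
=\frac{\pi^2\,(3+\sqrt5)\,e^{(\sqrt5-1)/2}}{\sqrt6\,\log2}=(7.5146\ldots)^2 .
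\]
This is the exact value of the constant computed numerically in \cite{HK2}.
\end{remark*}

The count of exceptional fillings now follows by Agol's argument
\cite[Lemma 8.2]{Ag1}, as it does in \cite{HK2}.

\begin{proof}[Proof of Corollary \ref{cor:sixty}]
Scale $T$ to have area $1$. The intersection number of two slopes is then the
area of the parallelogram they span, which is at most the product of their
lengths. For two distinct non-hyperbolic slopes it is therefore a positive
integer less than $7.515^2<59$. Such slopes reduce to distinct points of the
projective line over $\Z/59$, and this line has $60$ points.
\end{proof}

\end{document}
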